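\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{named}{}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Conf}{\mathrm{Conf}_1(\Gamma,\delta)}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\supp}{supp}

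\begin{document}
\title{The conformal measures of a polycyclic cover of a compact hyperbolic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the extremal conformal measures of a polycyclic cover need not admit any finite-dimensional description. For an explicit metabelian group $G=\Z^6\rtimes\Z^3$, we construct $G$-covers of compact hyperbolic surfaces whose simplex of $\delta$-conformal measures contains every metrizable Choquet simplex as a closed face, for all $\delta$ above a prescribed $\delta_0>1$. Hence the ergodic invariant Radon measures of the horocycle flow contain a copy of every Polish space. We prove the same for the minimal Martin boundary of a finitely supported random walk on $G$.
\end{abstract}

\section{Introduction}
Let $\D$ be the unit disc with its hyperbolic metric, and let $\Gamma$ be a Fuchsian group with critical exponent $\delta(\Gamma)$. A finite measure $\mu$ on $\partial\D$ is \textit{$(\Gamma,\delta)$-conformal} if
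$$\frac{d(\mu\circ\gamma)}{d\mu}=|\gamma'|^\delta,\qquad \gamma\in\Gamma .$$
We write $\Conf$ for the compact convex set of such probability measures. When $\D/\Gamma$ is a regular cover of a compact surface, its extremal points answer two questions at once:
\begin{itemize}
\item \textit{Eigenfunctions of the Laplacian.} The Poisson transform
$$\mu\longmapsto\int\Bigl(\frac{1-|z|^2}{|\xi-z|^2}\Bigr)^\delta d\mu(\xi)$$
is an affine homeomorphism from $\Conf$ onto the positive $\Gamma$-invariant solutions of $\Delta f=\delta(\delta-1)f$ with $f(0)=1$, see \cite{Kar,Sul}. Extremal measures give the minimal solutions.
\item \textit{Horocycle flows.} The ergodic invariant Radon measures of the horocycle flow are, up to scaling, the measures $e^{\delta s}d\mu\,ds\,dt$ with $\mu$ extremal. This is the theorem of Ledrappier and Sarig \cite{LS}, see also \cite{Bab}.
\end{itemize}

\paragraph{Known results on the classification of the conformal measures.}
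The answer depends on the group of deck transformations. For a finite group there is only the Lebesgue measure \cite{Fur}. For a nilpotent group the extremal measures correspond to homomorphisms to $\R$ \cite{LyS,LP,LS}, as in Margulis' theorem for random walks \cite{Mar}. For a hyperbolic group, Shwartz \cite{Shw} extended Ancona's theorem \cite{Anc} and identified them, for $\delta>\delta(\Gamma)$, with the points of the Gromov boundary. Bispo and Stadlbauer \cite{BS} did so at $\delta=\delta(\Gamma)$. For random walks on groups that are hyperbolic relative to virtually abelian subgroups, see \cite{DGGP}.

Among amenable groups, the next class after the nilpotent groups is that of the polycyclic groups. Bougerol and \'Elie \cite{BE} found non-constant positive harmonic functions on those of exponential growth. Woess \cite[Section 6]{W05} pointed out that their minimal harmonic functions had not been determined. There are good reasons to expect a finite-dimensional answer. Polycyclic groups are virtually lattices in solvable Lie groups, and their Poisson boundaries come from these Lie groups \cite{Kai}. The minimal eigenfunctions form finite-dimensional families on symmetric spaces \cite{Kar} and on the groups $\mathrm{Sol}(p,q)$ \cite{BSW}. We show that this expectation is false.

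\paragraph{Conformal measures and polycyclic covers.}
Let $\lambda=(3+\sqrt5)/2$ and $\cO=\Z[\lambda]$. Throughout the paper,
$$G=\left\{\begin{pmatrix}\lambda^{-n}&\lambda^{-n}x&z\\0&\lambda^{-n}I_2&y\\0&0&1\end{pmatrix}: n\in\Z,\ x\in\Z^2,\ y\in\cO^2,\ z\in\cO\right\}\cong\Z^6\rtimes\Z^3 .$$
This group is metabelian and polycyclic, and is a cocompact lattice in a solvable Lie group $\R^6\rtimes\R^3$. As it is amenable, a $G$-cover of a compact surface has $\delta(\Gamma)=1$ \cite{Bro,Sul}. In Section \ref{sec:covers} we prove the following theorem.

\begin{named}[Theorem \ref{thm:cover}]
Let $\Gamma_1$ be a cocompact Fuchsian group and let $\delta_0>1$. Then there are a subgroup $\Gamma_0\le\Gamma_1$ of finite index and $\Gamma\vartriangleleft\Gamma_0$ with $\Gamma_0/\Gamma\cong G$ such that, for every $\delta\ge\delta_0$, every metrizable Choquet simplex is affinely homeomorphic to a closed face of $\Conf$.
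\end{named}

In particular, for each such $\delta$, every Polish space embeds as a closed subset in the space of extremal $\delta$-conformal measures. Neither these measures nor the ergodic measures of the horocycle flow can be labelled continuously by finitely many parameters (Corollary \ref{cor:polish}).

\paragraph{Random walks on polycyclic groups.}
The theorem is deduced from a result on random walks, Theorem \ref{thm:face}, which also gives the following.

\begin{named}[Corollary \ref{cor:walk}]
There is a finitely supported irreducible random walk on $G$ whose normalized positive harmonic functions contain every metrizable Choquet simplex as a closed face. The same holds for the positive $\Lambda$-harmonic functions of a symmetric finitely supported irreducible walk on $G$, for some $\Lambda>1$.
\end{named}

The idea is as follows. The subgroup $L=\Z^3$ carries a family $h_\theta$ of minimal harmonic functions, indexed by the points $\theta$ of a square. A walk that passes from $L$ to a far coset $kL$ has to write the digits of a number, and this number depends linearly on the position $x$ of the walk. We choose $k$ so that the task is much cheaper on one line of positions than away from it. This line attracts the walk. Using it we can move any finite set of parameters $\theta$ independently, and we can turn one $h_\theta$ into a mixture of two. These two operations produce a face with dense extremal points.

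Several tools are borrowed. Inducing on an abelian subgroup and applying the theorem of Ney and Spitzer \cite{NS} is done in \cite{DGGP}. Our carries are those of numeration in a Pisot base, and the count in Lemma \ref{lem:k} is in the spirit of the Erd\H os--Kahane argument \cite{PSS}. Proposition \ref{prop:limits} rests on a Hopf--Lax formula. The last step of Section \ref{sec:face} imitates Poulsen's construction \cite{Pou}. The discretization in Section \ref{sec:covers} is a Doeblin splitting, as in \cite{LyS}.

Our method does not reach the critical value $\delta=1$, or $\Lambda=1$ for symmetric walks. We also do not claim the conclusion for every $G$-cover.

\section{Preliminaries}
\subsection{Simplices of harmonic functions}
Let $p$ be a probability measure on $G$ whose support generates $G$ as a semigroup. A function $h$ is \textit{$\Lambda$-harmonic} if $\sum_sp(s)h(gs)=\Lambda h(g)$, and \textit{harmonic} if $\Lambda=1$. A non-negative harmonic function satisfies Harnack's inequality $h(g)\ge p(s)h(gs)$, so it is positive or identically zero.

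Let $\cP=\cP(p)$ be the set of positive harmonic functions with $h(\id)=1$, with the topology of pointwise convergence. When $\cP$ is compact it is a metrizable Choquet simplex, and $\ext\cP$ is the minimal Martin boundary \cite[Section 24]{W00}. The group acts on $\cP$ by the homeomorphisms
$$(g\cdot h)(g')=h(g^{-1}g')/h(g^{-1}),$$
which preserve $\ext\cP$.

\begin{thm}[Lindenstrauss, Olsen and Sternfeld \cite{LOS}]\label{thm:los}
Up to affine homeomorphism there is one metrizable Choquet simplex with more than one point whose extremal points are dense. It is called the Poulsen simplex. Every metrizable Choquet simplex is affinely homeomorphic to a closed face of it, and its set of extremal points is homeomorphic to the Hilbert space $\ell^2$.
\end{thm}

\subsection{The group of deck transformations}
Write $G=N\rtimes L$, where $N=\cO^2\times\cO$ and $L=\Z^2\times\Z$ acts by
$$(x,n)\cdot(y,z)=\lambda^{-n}(y,\ z+x\cdot y).$$
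For $g=\nu\ell$ with $\nu\in N$ and $\ell=(x,n)$, we call $x$ the \textit{position} and $n$ the \textit{height} of $g$. For $o\in\cO$, let $o^+=o$ and let $o^-$ be its Galois conjugate. Then $N$ is a lattice in $N_\R=\R^3\times\R^3$. We write the points of $N_\R$ as $c=(c^+,c^-)$, with $c^\pm=(y^\pm,z^\pm)$. The action of $L$ extends to $N_\R$, with the factor $\lambda^{\mp n}$ on $c^\pm$. For $R\ge1$ let
$$\|c\|_R=\max_\pm\bigl(|z^\pm|+|y^\pm|_1/R\bigr),\qquad\|c\|=\|c\|_1 .$$
Every non-zero $\nu\in N$ has $\|\nu\|\ge1$.

Let $\sx_1,\sx_2,\tau$ be the standard basis of $L$, and let $\sy_i=(e_i,0)\in N$. These five elements generate $G$. They and their inverses are our ten \textit{letters}. An element $\nu\in N$ has word length $O(\log(2+\|\nu\|))$: expand its coordinates in powers of $\lambda$ with bounded digits, and obtain the $z$-coordinate as a commutator with $\sx_1$.

For a word $w$, let $|w|$ be its length. Let $|w|_y$ count its letters $\sy_i^{\pm1}$, let $|w|_*$ count its letters $\sx_i^{\pm1}$ and $\tau^{-1}$, and let $\df(w)=|w|_y+|w|_*$. Words act by multiplication on the right.

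\subsection{Directed measures}
Put $r=10^{-5}$ and $A=10^7$. Given $B\ge1$, put
\begin{equation}\label{eq:const}
R_B=\frac{2400B}{r},\qquad\eta=\frac1{1200\log(3R_B)},\qquad A'=A+\frac{20B}\eta .
\end{equation}

\begin{defn}\label{def:directed}
A probability measure $p$ on $G$ is \textit{directed} if it is the image of a probability measure $m$ on the non-empty words, and there are $H\ge2$ and $B\ge1$ such that:
\begin{description}
\item[(Up)] $m(w)\le(1-1/H)^{|w|-1}H^{-A|w|_y-A'|w|_*}$ for all $w$.
\item[(Low)] $m(s)>0$ for every letter, and $m(s)\ge H^{-B}$ for $s\in\{\tau,\sy_1^{\pm1},\sy_2^{\pm1}\}$.
\item[(Cpt)] $\cP(p)$ is compact.
\end{description}
\end{defn}

In Sections \ref{sec:flat}--\ref{sec:face}, $p$ is directed and $a=1/(8H)$. A \textit{path} $\pi$ is a finite sequence of words, called its \textit{steps}. Its weight $m(\pi)$ is the product of their weights, and $\#\pi\ge1$ is their number. The quantities $|\pi|,|\pi|_y,|\pi|_*,\df(\pi)$ refer to the concatenated word. A path \textit{visits} only the endpoints of its steps.

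\begin{lemma}\label{lem:sum}
For any family of paths satisfying $\#\pi\le M_0+10^6\df(\pi)$,
$$\sum_\pi m(\pi)\,e^{2a|\pi|}H^{10\df(\pi)+(A'-A)|\pi|_*}\le H^{4M_0}.$$
\end{lemma}
\begin{proof}
By \textbf{(Up)}, and since $9H^{-7}\le2a$,
$$\sum_wm(w)e^{2a|w|}H^{(A-7)\df(w)+(A'-A)|w|_*}\le\sum_{j\ge1}2e^{-8aj}e^{2aj}(1+9H^{-7})^j\le4H\le\tfrac12H^4 .$$
Hence the sum over all paths of $m(\pi)e^{2a|\pi|}H^{-4\#\pi+(A-7)\df(\pi)+(A'-A)|\pi|_*}$ is at most $1$. Now use $A-7-4\cdot10^6\ge10$.
\end{proof}

\subsection{The Green's function of a planar walk}\label{sec:planar}
Let $\bar p$ be a probability measure on $\Z^2$ that charges $0$ and $(\pm1,0),(0,\pm1)$. Let $\kappa$ be a smooth function on $[-t_0,t_0]$ with $\kappa(0)=0$ and $\kappa''<0$. Assume that the measures
$$\bar p_t(\xi,n)=e^{t\xi+\kappa(t)n}\,\bar p(\xi,n)$$
are probabilities with a uniformly bounded exponential moment, and that $n$ has positive mean under each of them. Put $v=-\kappa'$, so that the mean of $\bar p_t$ is proportional to $(v(t),1)$. For $\zeta=(\xi,n)$ with $n>0$ and $\xi/n=v(t)$, put
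$$t(\zeta)=t,\qquad J(\zeta)=t\xi+\kappa(t)n=n\,j(t),\qquad j(t)=tv(t)+\kappa(t).$$
Then $\nabla J=(t,\kappa(t))$, $j'(t)=tv'(t)$ and $j\ge0$. Let $\fg=\sum_{i\ge0}\bar p^{*i}$.

\begin{lemma}\label{lem:NS}
\begin{enumerate}
\item With $\tilde\xi=\xi-v(0)n$, we have
$$\fg(\xi,n)\le C\exp\bigl(-c\min\{\tilde\xi^2/(1+|n|),\,|\tilde\xi|\}\bigr).$$
\item Let $\zeta'=(\xi',n')$ be fixed. As $n\to\infty$, uniformly in $t=t(\zeta)\in[-t_0,t_0]$,
$$\fg(\zeta)=e^{-J(\zeta)+o(n)},\qquad\fg(\zeta-\zeta')/\fg(\zeta)=e^{t\xi'+\kappa(t)n'}+o(1).$$
\end{enumerate}
\end{lemma}
This is a local form of the theorem of Ney and Spitzer \cite{NS}. A proof is given in the appendix.

\section{The harmonic functions of the abelian subgroup}\label{sec:flat}
In this section we attach to $L$ a family of minimal harmonic functions. For $\ell=(x,n)$ we use the same notation for $\ell$ and its coordinates.

\begin{prop}\label{prop:h}
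Let $\Theta=(-a,a)^2$. There are a smooth function $\sigma:\Theta\to(-a,a)$ with negative definite Hessian and a continuous map $\theta\mapsto h_\theta$ from $\Theta$ to $\ext\cP$ with the following properties. Let $\chi_\theta$ be the character $\chi_\theta(\nu\ell)=e^{\theta\cdot x+\sigma(\theta)n}$ of $G$.
\begin{enumerate}
\item $h_\theta(\ell g)=\chi_\theta(\ell)h_\theta(g)$ for $\ell\in L$.
\item If $f\ge0$ is harmonic and $f=\int\chi_\theta\,d\rho(\theta)$ on $L$, for a finite measure $\rho$, then $f=\int h_\theta\,d\rho(\theta)$ on $G$.
\end{enumerate}
\end{prop}

The proof uses the following lemma, which is also the basis of the next section. Given $\omega\in N_\R$, define the \textit{carry} of $g=\nu\ell$ by
$$c(g)=\ell^{-1}\cdot(\nu-\omega).$$
The letter $\tau$ changes $(c^+,c^-)$ to $(\lambda c^+,\lambda^{-1}c^-)$. The letter $\sy_i$ adds $e_i$ to $y^\pm$. The letter $\sx_i$ subtracts $y_i^\pm$ from $z^\pm$.

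\begin{lemma}\label{lem:carry}
Let $w$ lead from a point with $c^-=0$ to a point with $c^+=0$, and let $R\ge1$. The number of letters $\tau$ in $w$ that are read at a point with $\|c\|_R\ge r$ is at most
$$6\Bigl(\frac{|w|_y}{rR}+|w|_*\log(3R)\Bigr).$$
For $R=1$ this is at most $6\cdot10^5\df(w)$.
\end{lemma}
\begin{proof}
Let $\psi^\pm=|z^\pm|+|y^\pm|_1/R$, and follow $\log(r+\psi^-)$ along $w$. It starts at its least possible value. A letter $\sy_i^{\pm1}$ raises it by at most $1/(rR)$. A letter $\sx_i^{\pm1}$ or $\tau^{-1}$ raises it by at most $\log(3R)$. A letter $\tau$ never raises it, and lowers it by at least $\log\bigl(2/(1+\lambda^{-1})\bigr)>1/3$ if $\psi^-\ge r$. So half of the stated bound accounts for the letters $\tau$ with $\psi^-\ge r$. For $\psi^+$, read $w$ backwards.
\end{proof}

\paragraph{Proof of Proposition \ref{prop:h}.}
Consider a path from $\id$ to its first return to $L$, and take $\omega=0$. At each intermediate visit the carry is a non-zero element of $N$, so $\|c\|\ge1$. The next step begins either with a letter $\tau$ counted in Lemma \ref{lem:carry} or with a letter other than $\tau$. Hence Lemma \ref{lem:sum} applies with $M_0=1$. Let $p_L$ be the law of the first return, which has mass at most $1$, and let
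$$\Phi(\theta,\sigma)=\sum_{(x,n)\in L}p_L(x,n)e^{\theta\cdot x+\sigma n}.$$
This is finite on $[-2a,2a]^3$, and there the paths with $\df(\pi)\ge1$ contribute at most $H^{-6}$. The other paths are single steps $\tau^i$, $i\ge1$. By Lemma \ref{lem:sum} for paths of one step, they have total weight at least $1-H^{-6}$. Thus for $\theta\in\Theta$,
$$\Phi(\theta,-a)\le e^{-a}+H^{-6}<1<e^a(1-H^{-6})\le\Phi(\theta,a).$$
By convexity there is a unique $\sigma(\theta)\in(-a,a)$ with $\Phi(\theta,\sigma(\theta))=1$, and $\partial_\sigma\Phi>0$ there. The Hessian of $\Phi$ is positive definite. Differentiating the equation twice shows that the Hessian of $\sigma$ is negative definite.

Let $h_\theta(g)$ be the expectation of $\chi_\theta$ at the first visit to $L$, at a time $\ge0$, of the walk started at $g$. Walks that never visit $L$ contribute zero. Then $h_\theta=\chi_\theta$ on $L$, and the mean value identity holds everywhere because $\Phi(\theta,\sigma(\theta))=1$. By irreducibility $h_\theta$ is finite, so $h_\theta\in\cP$. Property (1) is clear.

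In (2), optional stopping gives $f\ge\int h_\theta\,d\rho$. The difference is non-negative, harmonic and zero at $\id$, so it vanishes. Continuity follows from (2) and \textbf{(Cpt)}.

Finally, let $0\le f\le h_\theta$ be harmonic. On $L$, both $f$ and $h_\theta-f$ are $p_L$-superharmonic, and their sum is $p_L$-harmonic. So $f/\chi_\theta$ is a bounded harmonic function on $\Z^3$ for the probability measure $\chi_\theta p_L$. It is constant by the Choquet--Deny theorem, and (2) shows that $f$ is a multiple of $h_\theta$.\hfill$\square$

\section{Passing to a distant coset}\label{sec:coset}
Fix a primitive vector $d\in\Z^2$. To $\ell=(x,n)\in L$ we associate its \textit{projection} $(\xi,n)\in\Z^2$, where $\xi=d\cdot x$. The parameter $T$ runs through the large multiples of $48$. Constants may depend on $p$, $d$ and $\theta$, but not on $T$.

\subsection{The choice of the coset}
\begin{lemma}\label{lem:k}
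For large $T$ there is $\beta\in\cO$ with $1\le\beta^+\le4$ and $\lambda^T\le\beta^-\le C\lambda^T$ such that $k=k_T=(\beta d,0)\in N$ has the following property. If $\ell\in L$ and $|d|_1T\le|\xi|\le T^2$, then every word $w$ leading from $\ell$ to $kL$ satisfies
$$|w|_y\ge2BT\qquad\text{or}\qquad|w|_*\ge\eta T .$$
\end{lemma}
\begin{proof}
Given $\alpha\in[2,3]$, choose $o\in\cO$ with $|o^+-\lambda^T\alpha|\le C$ and $1\le o^-\le C$, and put $\beta=\lambda^{-T}o$. The bounds on $\beta^\pm$ hold, and $|\beta^+-\alpha|\le C\lambda^{-T}$. We show that the set of $\alpha$ for which the property fails has small Lebesgue measure.

From now on carries are taken with respect to
\begin{equation}\label{eq:omega}
\omega=(k^+,0).
\end{equation}
Then $c^-=0$ on $L$ and $c^+=0$ on $kL$, so Lemma \ref{lem:carry} applies to every word from $L$ to $kL$.

Suppose that $|w|_y<2BT$ and $|w|_*<\eta T$. A letter $\sy_i^{\pm1}$ read at height $n$ adds $\pm\lambda^{-n}e_i$ to the $y$-coordinate of $\nu$, and these terms sum to $\beta d$. Since $\beta^+\ge1$, one of them is read at a height at most $\log_\lambda(2BT)$. Since $\beta^-\ge\lambda^T$, one is read at a height at least $T-\log_\lambda(2BT)$. The low one comes first, because $w$ has fewer than $\eta T$ letters $\tau^{-1}$.

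Let $I=T/48$ and $n_i=T/4+12i$ for $0\le i<I$. Let $x_i$ be the position at which $w$ first reads $\tau$ at height $n_i$ after the low point, and let $\xi_i=d\cdot x_i$. Since $\eta T\le I$,
\begin{equation}\label{eq:route}
\sum_i|x_{i+1}-x_i|_1\le I,\qquad|\xi_i-\xi|\le|d|_1I\le|\xi|/48 .
\end{equation}
By Lemma \ref{lem:carry} and \eqref{eq:const}, at most $T/100<I/2$ of these $I$ letters are read where $\|c\|_{R_B}\ge r$. At each of the others,
$$z^+=o_i^++\lambda^{n_i}\beta^+\xi_i\qquad\text{and}\qquad z^-=o_i^-$$
are less than $r$ in absolute value, for some $o_i\in\cO$. The trace $o_i^++o_i^-$ is an integer, and $\lambda^{n_i}|\xi_i||\beta^+-\alpha|=o(1)$. Hence, with $b_i=\lambda^{n_i}|\xi_i|$,
\begin{equation}\label{eq:near}
\operatorname{dist}(b_i\alpha,\Z)<3r\qquad\text{for at least $I/2$ indices } i .
\end{equation}

Fix the sequence $(\xi_i)$ and the set of indices. For $i<i'$ we have $b_i/b_{i'}\le2\lambda^{-12}\le2r$. The condition for $i$ defines intervals of length $6r/b_i$. Each meets at most $6rb_{i'}/b_i+2$ of the intervals for $i'$, whose total length is at most $10r$ times its own. So the set of $\alpha\in[2,3]$ satisfying \eqref{eq:near} has measure at most $(10r)^{I/2}=100^{-I}$.

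There are at most $2^I$ sets of indices and at most $4T^2+1$ values of $\xi_0$. By \eqref{eq:route} there are at most $2^I\binom{3I}{I}\le16^I$ sequences of increments. The exceptional $\alpha$ therefore have measure at most $(4T^2+1)(0.32)^I$, which tends to $0$.
\end{proof}

Note that $k_T$ does not depend on $\theta$.

\subsection{The translated function as a potential}
Fix $\theta\in\Theta$. Let $\bar p$ be the projection of $\chi_\theta p_L$ to $\Z^2$. It charges $0$, because of the path $\sy_1,\sy_1^{-1}$. Its support contains the images of $\sx_i^{\pm1}$ and $\tau^{\pm1}$, and $p_L$ charges every point of $L$, by the paths $\sy_1,\dots,\sy_1^{-1}$ that stay in $\sy_1L$ and then correct the carry outside $L$.\footnote{Only irreducibility and aperiodicity of $\bar p$ are used in Lemma \ref{lem:NS} and in Harnack's inequality. Both follow already from $\bar p(0)>0$, the images of the letters, and the primitivity of $d$.} By Section \ref{sec:flat}, the assumptions of Section \ref{sec:planar} hold for small $t_0$, with
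$$\kappa(t)=\sigma(\theta+td)-\sigma(\theta).$$
Define
$$F(\ell)=F_T(\ell)=h_\theta(k^{-1}\ell)/\chi_\theta(\ell),\qquad\ell\in L .$$
The elements of $L$ with projection $0$ commute with $k$. So $F$ is a function on $\Z^2$.

\begin{lemma}\label{lem:potential}
For large $T$ there is a function $E=E_T\ge0$ on $\Z^2$ with
\begin{equation}\label{eq:potential}
F(\zeta)=\sum_{\zeta'}\fg(\zeta'-\zeta)E(\zeta'),
\end{equation}
and the following bounds hold.
\begin{enumerate}
\item $E(\xi,n)\le C(1+|\xi|)^CH^{4T}e^{-a|n|/2}$.
\item $E(\xi,n)\le H^{-7BT}$ if $|d|_1T\le|\xi|\le T^2$.
\item $F(0,0)\ge H^{-6BT}$, and $F(\xi,0)\ge e^{-CT}$ if $|\xi|\le T^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the definition of $h_\theta$, $F(\ell)$ is the sum of $m(\pi)\chi_\theta(\pi)$ over the paths from $\ell$ to their first visit to $kL$. Let $E_0(\ell)$ be the part of this sum that comes from paths not returning to $L$. We first prove (1) and (2) for $E_0$.

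Let $\pi$ be such a path, and let $g=\nu'\ell'$ be an intermediate visit, with $\ell'$ projecting to $(\xi',n')$. Suppose that $\|c(g)\|<r$. As $g\notin L\cup kL$, both
$$c(g)+\ell'^{-1}\cdot\omega\qquad\text{and}\qquad c(g)-\ell'^{-1}\cdot(k-\omega)$$
are non-zero elements of $N$. By \eqref{eq:omega} this gives
$$\lambda^{n'}\beta^+(|d|_1+|\xi'|)\ge\tfrac12,\qquad\lambda^{-n'}\beta^-(|d|_1+|\xi'|)\ge\tfrac12 .$$
Also $|d|_1+|\xi'|\le|d|_1(1+|\xi|)(1+|\pi|_*)$. So $n'$ lies in an interval that depends only on $\pi$ and contains at most $T+C+3\log(1+|\xi|)+3|\pi|_*$ integers. The number of letters $\tau$ read at these heights exceeds the number of heights by at most $|\pi|_*$.

Every other step of $\pi$ is the first one, or begins with a letter other than $\tau$, or begins with a letter counted in Lemma \ref{lem:carry}. Hence
$$\#\pi\le T+C+3\log(1+|\xi|)+10^6\df(\pi),$$
and Lemma \ref{lem:sum} gives
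\begin{equation}\label{eq:crossing}
\sum_\pi m(\pi)e^{2a|\pi|}H^{10\df(\pi)+(A'-A)|\pi|_*}\le C(1+|\xi|)^CH^{4T}.
\end{equation}

We have $\chi_\theta(\pi)\le e^{a|\pi|}$. The element represented by $\pi$ has $y$-coordinate $\lambda^n\beta d$, and one conjugate of this vector has norm at least $\lambda^{|n|}$. Thus $\lambda^{|n|}\le|\pi|\lambda^{|\pi|}$, so $|\pi|\ge|n|/2$, and (1) follows from \eqref{eq:crossing}. In the range of (2), Lemma \ref{lem:k} and \eqref{eq:const} show that the power of $H$ on the left of \eqref{eq:crossing} is at least $H^{20BT}$. This gives (2).

Let $\bar pF(\zeta)=\sum_{\zeta'}\bar p(\zeta')F(\zeta+\zeta')$ and $E=F-\bar pF$. Then $E\ge0$, because $h_\theta(k^{-1}\,\cdot)$ is positive and harmonic. Splitting paths at their first return to $L$ gives $E\le E_0$. Splitting them at their last visit to $L$ gives $F(\zeta)\le\sum\fg(\zeta'-\zeta)E_0(\zeta')$. This sum is finite by (1) and Lemma \ref{lem:NS}(1). So $\bar p^{\,i}F\to0$, and \eqref{eq:potential} follows.

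To prove (3), start at $\id$ and use $O(1)$ letters $\sy_i^{\pm1}$ to bring the component $y^+$ of the carry into $[0,1)^2$. Then repeat $T$ times: read $\tau$, and return $y^+$ to $[0,1)^2$ with at most four letters $\sy_i^{-1}$. Throughout, $z^\pm=0$ and $y^-$ is bounded. At the endpoint $\nu\tau^T$, the element
$$\tau^{-T}\cdot(\nu-k)=c-\tau^{-T}\cdot(k-\omega)$$
of $N$ is bounded. So $O(1)$ further letters lead to $k\tau^T$. By Harnack's inequality and \textbf{(Low)},
$$F(0,0)\ge C^{-1}H^{-5BT}e^{-aT}\ge H^{-6BT}.$$
Finally, $F(\xi,0)$ is the value of $h_\theta$ at $(-\beta d,\xi\beta)\in N$. This element has word length $O(T)$ if $|\xi|\le T^2$.
\end{proof}

\subsection{Limits of the translates}
By Harnack's inequality the functions $T^{-1}\log F_T(\lfloor TP\rfloor)$, $P\in\R^2$, converge along a subsequence, locally uniformly, to a Lipschitz function $u$. We restrict $T$ to this subsequence. When finitely many values of $\theta$ are considered, we use a common subsequence.

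A \textit{limit at $P$} is a limit point in $\cP$ of the functions $(\ell_T^{-1}k_T)\cdot h_\theta$, where the projections $\zeta_T$ of $\ell_T\in L$ satisfy $\zeta_T/T\to P$. We write
$$P=(X,-S),\qquad Y=X+Sv(0),\qquad D=v'(0)>0 .$$
Thus $(Y,0)$ is the point reached from $P$ by following the drift of $\bar p$.

\begin{prop}\label{prop:limits}
There are constants $C$ and $S_0$ such that the following hold for all $P$ with $S\ge S_0$.
\begin{enumerate}
\item $|u(P)|\le C$. Every limit at $P$ equals $\int h_{\theta+td}\,d\rho(t)$ for a probability measure $\rho$ on $[-C/\sqrt S,\,C/\sqrt S]$.
\item If $u$ is differentiable at $P$, then $\rho$ is a point mass at some $t$, and $\nabla u(P)=(t,\kappa(t))$.
\item If $|Y|\le\sqrt{DS}$, then $|t+Y/(DS)|\le C/S$ for all $t\in\supp\rho$.
\item For each $S$ there are $X$ and a limit at $(X,-S)$ whose measure $\rho$ is not a point mass.
\end{enumerate}
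\end{prop}
\begin{proof}
(1) Since $F$ is superharmonic,
\begin{equation}\label{eq:lower}
F(\zeta_T)\ge F(\zeta')\,\fg(\zeta'-\zeta_T)/\fg(0)\qquad\text{for all }\zeta'.
\end{equation}
Take $\zeta'=(\lfloor YT\rfloor,0)$. Lemmas \ref{lem:NS}(2) and \ref{lem:potential}(3) give $u(P)\ge-C$. Lemmas \ref{lem:NS}(1) and \ref{lem:potential}(1) give $u(P)\le4\log H$.

Choose first $C_1$ and then $C_2$ large, independently of $P$. The last two estimates show that the terms of \eqref{eq:potential} for $F(\zeta_T)$ with $\zeta'=(\xi',n')$ outside the box
\begin{equation}\label{eq:box}
|n'|\le C_1T,\qquad|\xi'-YT|\le C_2\sqrt S\,T
\end{equation}
sum to at most $e^{-T}F(\zeta_T)$, for large $T$. Indeed, those with $|n'|>C_1T$ gain a factor $e^{-aC_1T/2}$. The remaining ones gain a factor $\exp(-c'\min\{C_2^2,C_2\sqrt S\}T)$. Polynomial factors in $T$ do not matter.

Inside the box, $|t(\zeta'-\zeta_T)|\le C/\sqrt S$. Give each $\zeta'$ in the box the mass $\fg(\zeta'-\zeta_T)E(\zeta')/F(\zeta_T)$, and let $\rho_T$ be the image of this measure under $\zeta'\mapsto t(\zeta'-\zeta_T)$. Pass to a subsequence along which $\rho_T\to\rho$. For fixed $\zeta=(\xi,n)$, the ratio $\fg(\zeta'-\zeta_T-\zeta)/\fg(\zeta'-\zeta_T)$ is bounded, by Harnack's inequality. So Lemma \ref{lem:NS}(2) gives
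$$F(\zeta_T+\zeta)/F(\zeta_T)\longrightarrow\int e^{t\xi+\kappa(t)n}\,d\rho(t).$$
Hence the limit function equals $\int\chi_{\theta+td}\,d\rho(t)$ on $L$, and Proposition \ref{prop:h}(2) applies.

(2) Let $t\in\supp\rho$. The box has $O(T^2)$ points. So along a further subsequence it contains points $\zeta'_T$ of mass $e^{-o(T)}$ with $t(\zeta'_T-\zeta_T)\to t$ and $\zeta'_T/T\to P'$, for some $P'$. We call such a sequence a \textit{source} for $t$. It satisfies
\begin{equation}\label{eq:source}
t(P'-P)=t,\qquad T^{-1}\log E(\zeta'_T)\to u(P)+J(P'-P).
\end{equation}
Keeping only the term $\zeta'_T$ in \eqref{eq:potential}, we obtain for $P''$ near $P$ that
$$u(P'')\ge u(P)+J(P'-P)-J(P'-P'').$$
Equality holds at $P''=P$. Therefore $\nabla u(P)=\nabla J(P'-P)=(t,\kappa(t))$, and this determines $t$.

(3) We work in the larger range $|Y|\le(C_2+1+\sqrt D)\sqrt S$, in which the error terms below are uniform. Let $t_*=t(-P)$. Then $v(t_*)=v(0)-Y/S$, so
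$$t_*=-\frac Y{DS}+O(S^{-1}),\qquad Sj(t_*)=\frac{Y^2}{2DS}+O(S^{-1/2}).$$
By \eqref{eq:lower} with $\zeta'=0$, we have $u(P)\ge-6B\log H-Sj(t_*)$.

Call $\zeta'$ \textit{near} if $|\xi'|<|d|_1T$, and \textit{far} otherwise. If $t$ has a source made of near points, then $P'=O(1)$. Hence
\begin{equation}\label{eq:nearsource}
t=t_*+O(S^{-1}),\qquad Sj(t)=Sj(t_*)+O(S^{-1/2}).
\end{equation}
Suppose that $t$ has a source made of far points. By \eqref{eq:box}, $J(P'-P)=Sj(t)+O(S^{-1})$. So \eqref{eq:source} and Lemma \ref{lem:potential}(2) give
\begin{equation}\label{eq:farsource}
Sj(t)\le Sj(t_*)-B\log H+O(S^{-1}).
\end{equation}
If $|Y|\le\sqrt{DS}$ and $S$ is large, the right side is negative, because $\frac12<\log2$. As $j\ge0$, there is then no far source, and \eqref{eq:nearsource} proves (3).

(4) Split \eqref{eq:potential} as $F=F^{\rm near}+F^{\rm far}$. At $Y=0$ there is no far source, so $F^{\rm far}/F\to0$. At $Y=(C_2+1)\sqrt S$ the box contains no near point, so $F^{\rm near}/F\to0$. Both summands are superharmonic, so each changes by a bounded factor when $\xi$ changes by one. Hence, between these two places, there is a point $\zeta_T$ of height $-\lfloor ST\rfloor$ where both ratios are at least some $c>0$.

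Along a subsequence, $\zeta_T/T$ converges and $\rho$ is the sum of two non-zero measures. Every point in the support of the first has a near source, and every point in the support of the second has a far source. For large $S$, \eqref{eq:nearsource} and \eqref{eq:farsource} show that the two supports are disjoint.
\end{proof}

\section{A face with dense extremal points}\label{sec:face}
We can now prove the main result on random walks.

\begin{thm}\label{thm:face}
If $p$ is directed, then $\cP(p)$ has a closed face that is affinely homeomorphic to the Poulsen simplex.
\end{thm}

Together with Theorem \ref{thm:los}, it has the following consequence.

\begin{cor}\label{cor:walk}
There is a finitely supported irreducible random walk on $G$ whose normalized positive harmonic functions contain every metrizable Choquet simplex as a closed face. The same holds for the positive $\Lambda$-harmonic functions of a symmetric finitely supported irreducible walk on $G$, for some $\Lambda>1$.
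\end{cor}
\begin{proof}
Take $H=2$ and $B=A$. Give mass $2^{-A}$ to each $\sy_i^{\pm1}$, mass $2^{-A'}$ to each $\sx_i^{\pm1}$ and to $\tau^{-1}$, and the remaining mass to $\tau$. This measure $p$ is directed.

Let $\chi(g)=\bigl(p(\tau^{-1})/p(\tau)\bigr)^{n/2}$, where $n$ is the height of $g$, and let $\Lambda^{-1}=\sum_s\chi(s)p(s)<1$. Then $\Lambda\chi p$ is a symmetric probability measure. The map $h\mapsto h/\chi$ is an affine homeomorphism from $\cP(p)$ onto its normalized positive $\Lambda$-harmonic functions.
\end{proof}

Let $\Theta^{(q)}$ be the set of $q$-tuples of distinct points of $\Theta$. It is open and connected in $\R^{2q}$. For $\bt\in\Theta^{(q)}$ put $h_{\bt}=(h_{\theta_1},\dots,h_{\theta_q})$. The group $G$ acts diagonally on $\cP^q$. We write $u_i,v_i,\kappa_i,D_i$ for the objects of Section \ref{sec:coset} attached to $\theta_i$.

We have $v_i(0)=-d\cdot\nabla\sigma(\theta_i)$, and $\nabla\sigma$ is injective. So the numbers $v_i(0)$ are distinct for all primitive $d$ outside finitely many lines.

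\begin{lemma}\label{lem:transitive}
For all $\bt,\bt'\in\Theta^{(q)}$, the tuple $h_{\bt'}$ lies in the closure of $G\cdot h_{\bt}$.
\end{lemma}
\begin{proof}
Fix the starting tuple. The set $\mathcal R$ of all $\bt'$ with the stated property is non-empty and closed in $\Theta^{(q)}$. Suppose that it is a proper subset. By connectedness, there is a point $\bt^*\notin\mathcal R$ that has a nearest point in $\mathcal R$. We rename this nearest point $\bt$. Let $\mathbf w=\bt^*-\bt$, and assume that $\mathbf w_1\ne0$. Choose $d$ such that the $v_i(0)$ are distinct and $\mathbf w_1\cdot d\neq0$. Put $b_i=\mathbf w_i\cdot d$.

Let $S$ be large, and consider the segments
$$P(S')=\bigl(Y-S'v_1(0),\,-S'\bigr),\qquad S\le S'\le2S,$$
where $Yb_1<0$ and $\frac12\sqrt{D_1S}\le|Y|\le\sqrt{D_1S}$. By the theorems of Rademacher and Fubini, we can choose $Y$ so that all the $u_i$ are differentiable at $P(S')$ for almost every $S'$. Let $t_i=t_i(S')$ be given by Proposition \ref{prop:limits}(2).

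By Proposition \ref{prop:limits}(3), $b_1t_1\ge c/\sqrt S$ with $c>0$ independent of $S$. For $i\ge2$ we have $t_i=O(S^{-1/2})$, and so
$$\frac{d}{dS'}u_i(P(S'))=-v_1(0)t_i-\kappa_i(t_i)=\bigl(v_i(0)-v_1(0)\bigr)t_i+O(S^{-1}).$$
Since $u_i$ is Lipschitz and bounded, $\int_S^{2S}t_i\,dS'=O(1)$. Hence $\int_S^{2S}\sum_ib_it_i\,dS'\ge c\sqrt S-O(1)$. So there is a point $P(S')$ of differentiability at which $\sum_ib_it_i\ge c/(2\sqrt S)$.

The elements $\ell_T^{-1}k_T$ are the same for all $i$. Taking limits at this point, we see that $\bt''=(\theta_i+t_id)_i$ belongs to $\mathcal R$. But
$$|\bt^*-\bt''|^2\le|\mathbf w|^2-c/\sqrt S+O(S^{-1})<|\mathbf w|^2,$$
a contradiction.
\end{proof}

Let $Z_q\subseteq\cP^q$ be the closure of $G\cdot h_{\bt}$. By the lemma it does not depend on $\bt\in\Theta^{(q)}$. As $\theta\mapsto h_\theta$ is continuous, the sets $Z_q$ are stable under permuting, deleting and repeating coordinates.

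\begin{lemma}\label{lem:split}
For every $q$ and $\epsilon>0$ there is $(\bt,\theta^+,\theta^-)\in\Theta^{(q+2)}$ such that
$$\Bigl(h_{\bt},\ \frac{\alpha h_{\theta^+}+h_{\theta^-}}{\alpha+1}\Bigr)\in Z_{q+1}$$
for all $\alpha$ in a two-sided infinite geometric progression whose ratio lies in $(1,1+\epsilon)$.
\end{lemma}
\begin{proof}
Take distinct $\theta_0,\dots,\theta_q$, and $d$ such that the $v_i(0)$ are distinct. Let $S$ be large. Apply Proposition \ref{prop:limits}(4) to $\theta_0$, and part (1), with the same $\ell_T$, to the other points. We get
$$\Bigl(\int h_{\theta_i+td}\,d\rho_i(t)\Bigr)_{0\le i\le q}\in Z_{q+1}.$$
All the $\rho_i$ live on $I_S=[-C/\sqrt S,C/\sqrt S]$, and $\rho_0$ is not a point mass. For large $S$, the intervals $v_i(I_S)$ are pairwise disjoint, and so are the segments $\theta_i+I_Sd$. Let $t_-<t_+$ be the least and the greatest point of $\supp\rho_0$.

If $\ell\in L$ projects to $(\xi,n)$, then acting by $\ell^{-1}$ replaces $\rho_i$ by the normalization of
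$$e^{t\xi+\kappa_i(t)n}\,d\rho_i(t).$$
For each $n<0$, choose $\xi$ so that the two halves of $[t_-,t_+]$ have new $\rho_0$-masses with ratio in $[1,e^{t_+-t_-}]$. This is possible because the ratio runs from $0$ to $\infty$ and changes by at most this factor with each unit of $\xi$. Now let $n\to-\infty$ along a subsequence on which all the measures converge.

The exponent $t\xi+\kappa_0(t)n$ has second derivative at least $c|n|$. So at a fixed distance from $t_\pm$, it is smaller by $c'|n|$ than its minimum over a small neighbourhood of one of these two points. Hence the limit of the new $\rho_0$ is carried by $\{t_-,t_+\}$. It charges both points, by the choice of $\xi$.

The derivative of the exponent for $\rho_i$ is $n\bigl(\xi/n-v_i(t)\bigr)$. If $\xi/n$ stays away from $v_i(I_S)$, this has constant sign and tends uniformly to infinity in absolute value, so the limit of the new $\rho_i$ is a point mass. This is not the case for $i=0$. Hence $\xi/n$ accumulates only in $v_0(I_S)$, and the limits for $i\ge1$ are point masses.

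We have obtained a tuple of the required form, with $\theta^\pm=\theta_0+t_\pm d$ and one value of $\alpha$. Acting by the elements of $L$ of height zero fixes $h_{\bt}$ and multiplies $\alpha$ by the powers of $e^{t_+-t_-}$. This ratio is less than $1+\epsilon$ for large $S$.
\end{proof}

\begin{lemma}\label{lem:convex}
If $(f_1,\dots,f_q)\in Z_q$ and $f$ is a convex combination of the $f_i$, then $(f_1,\dots,f_q,f)\in Z_{q+1}$.
\end{lemma}
\begin{proof}
By induction it is enough to treat $f=(\alpha_0f_i+f_{i'})/(\alpha_0+1)$ with $\alpha_0>0$. Take the points of Lemma \ref{lem:split}. Since $(f_1,\dots,f_q,f_i,f_{i'})\in Z_{q+2}$, Lemma \ref{lem:transitive} gives $g_l\in G$ with
$$g_l\cdot(h_{\bt},h_{\theta^+},h_{\theta^-})\longrightarrow(f_1,\dots,f_q,f_i,f_{i'}).$$
The element $g_l$ sends the mixture of $h_{\theta^\pm}$ with parameter $\alpha$ to the mixture of $g_l\cdot h_{\theta^\pm}$ with parameter $\alpha h_{\theta^+}(g_l^{-1})/h_{\theta^-}(g_l^{-1})$. For each $l$, choose $\alpha$ in the progression so that the new parameter is within a factor $1+\epsilon$ of $\alpha_0$. Let $l\to\infty$ along a subsequence, and then let $\epsilon\to0$.
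\end{proof}

\paragraph{Proof of Theorem \ref{thm:face}.}
Metrize $\cP$ by $\sum_gc_g|f(g)-f'(g)|$ with small $c_g>0$, so that neighbourhoods of convex sets are convex. The set $\ext\cP$ is the intersection of a decreasing sequence of open sets $V_n$.

We construct tuples $f^n=(f^n_1,\dots,f^n_{q_n})$ of the form $g\cdot h_{\bt}$, and numbers $\epsilon_n>0$ with $\epsilon_{n+1}\le\epsilon_n/2$. Let $\cK_n$ be the convex hull of $f^n$. Its vertices are extremal in the simplex $\cP$, so $\cK_n$ is a closed face. Start with $q_1=2$. Given $f^n$, choose $\epsilon_n$ so small that:
\begin{enumerate}
\item[(a)] the closed balls of radius $2\epsilon_n$ around the $f^n_i$ lie in $V_n$;
\item[(b)] if $(f+f')/2$ is within $2\epsilon_n$ of $\cK_n$, then $f$ and $f'$ are within $1/n$ of $\cK_n$.
\end{enumerate}
Condition (b) can be met by compactness, since $\cK_n$ is a face. We also take $4\epsilon_1$ smaller than the distance between $f^1_1$ and $f^1_2$.

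Append to $f^n$ a finite $(1/n)$-net of $\cK_n$. By Lemma \ref{lem:convex}, the longer tuple lies in some $Z_{q_{n+1}}$. So it is within $\epsilon_n$, in each coordinate, of a tuple $f^{n+1}$ of the form $g\cdot h_{\bt}$.

The limits $f_i=\lim_nf_i^n$ exist, and they are extremal by (a). Also $f_1\ne f_2$. Let $\cK$ be their closed convex hull. It lies within $2\epsilon_n$ of $\cK_n$, and every point of $\cK_n$ is within $1/n+2\epsilon_n$ of some $f_i$. Hence the $f_i$ are dense in $\cK$. By (b), if $(f+f')/2\in\cK$ then $f,f'\in\cK$. So $\cK$ is a closed face of $\cP$, and therefore a Choquet simplex. Theorem \ref{thm:los} identifies it.\hfill$\square$

\section{Conformal measures of polycyclic covers}\label{sec:covers}
We now transfer Theorem \ref{thm:face} to surfaces.

\begin{thm}\label{thm:cover}
Let $\Gamma_1$ be a cocompact Fuchsian group and let $\delta_0>1$. Then there are a subgroup $\Gamma_0\le\Gamma_1$ of finite index and $\Gamma\vartriangleleft\Gamma_0$ with $\Gamma_0/\Gamma\cong G$ such that, for every $\delta\ge\delta_0$, every metrizable Choquet simplex is affinely homeomorphic to a closed face of $\Conf$.
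\end{thm}

\begin{cor}\label{cor:polish}
For these $\Gamma$ and $\delta$, every Polish space is homeomorphic to a closed subset of $\ext\Conf$. It therefore also embeds in the space of ergodic horocycle-invariant Radon measures on $T^1(\D/\Gamma)$, with the vague topology. Neither space admits a continuous injection into a finite-dimensional manifold.
\end{cor}
\begin{proof}
The extremal points of a closed face form a closed subset of $\ext\Conf$. For the Poulsen face this subset is homeomorphic to $\ell^2$, which contains a closed copy of every Polish space. The map $\mu\mapsto e^{\delta s}d\mu\,ds\,dt$ is continuous and injective on the compact set $\Conf$, and it sends extremal measures to ergodic ones \cite{Bab,LS}. For the last claim, note that both spaces contain cubes of every dimension.
\end{proof}

We may assume that $\Gamma_1$ is torsion free. Cut $\D/\Gamma_1$ along a non-separating simple closed geodesic $\gamma$, and call the result $W$. Since $W$ has positive genus, it has a connected cyclic cover $K$ of degree five in which each of the two boundary curves has five lifts. Pair the lifts of one curve with those of the other, and label the pairs by the five generators $s$ of $G$.

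Given integers $l_s\ge1$, join the two curves of the pair $s$ by a chain of $l_s$ copies of $W$. This gives a closed surface that covers $\D/\Gamma_1$. Choose a base point $o\in K$ above the image of $0\in\D$, and let $\Gamma_0\le\Gamma_1$ be the corresponding subgroup. Collapsing $K$ to a point and the chains to loops defines an epimorphism $\Gamma_0\to G$. Let $\Gamma$ be its kernel.

The surface $M=\D/\Gamma$ consists of copies $K_g$ of $K$, for $g\in G$, and of chains joining $K_g$ to $K_{gs}$. Let $U_g$ be the interior of the union of $K_g$ with the ten adjacent chains, and put $l_{s^{-1}}=l_s$. A \textit{solution} is a function with $\Delta f=\delta(\delta-1)f$. For $q\in K_g$, let $\sP_0(q,\cdot)$ be the measure on $\partial U_g$ that solves the Dirichlet problem for this equation. It is carried by the ten sets $K_{gs}$.

\begin{lemma}\label{lem:neck}
There is a constant $C$, independent of $\delta>1$ and of the lengths $l_s$, such that for $q,q'\in K_g$:
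\begin{enumerate}
\item $f(q)\le e^{C\delta}f(q')$ for every non-negative solution $f$ in $U_g$;
\item $e^{-C\delta l_s}\le\sP_0(q,K_{gs})\le2e^{-(\delta-1)l_s/C}$ for every letter $s$.
\end{enumerate}
\end{lemma}
These estimates are standard, and we prove them in the appendix.

\paragraph{Proof of Theorem \ref{thm:cover}.}
The height defines a $\Z$-cover of $\D/\Gamma_0$. On a $\Z$-cover of a closed manifold, each positive eigenvalue of $\Delta$ has a positive eigenfunction that the generator multiplies by a constant larger than $1$, see \cite{LP}. Lift it to a solution $\varphi>0$ on $M$. Then $\varphi(gq)=e^{\sigma_0n}\varphi(q)$, where $n$ is the height of $g$ and $\sigma_0>0$. The formula
$$\sP(q,dq')=\sP_0(q,dq')\,\varphi(q')/\varphi(q)$$
defines a $G$-invariant Markov kernel on $\bigcup_gK_g$.

By Lemma \ref{lem:neck}(1) there is $H=e^{C'\delta}\ge2$, with $C'$ independent of $\delta$ and of the $l_s$, such that for $q,q'\in K_g$,
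$$\sP(q,\cdot)\le H\,\sP(q',\cdot),\qquad H^{-1}\le\frac{\sP(q,K_{gs})}{e^{\sigma_0n(s)}\,\sP_0(q,K_{gs})}\le H .$$
Here $n(s)$ is the height of the letter $s$, and $n(s)\le0$ unless $s=\tau$.

For $\delta\ge\delta_0$ we have $\delta-1\ge(1-1/\delta_0)\delta$. So Lemma \ref{lem:neck}(2) allows the following choices, made in this order and valid for all $\delta\ge\delta_0$.
\begin{itemize}
\item Choose $l_{\sy_1},l_{\sy_2}$ so that $\sP(q,K_{gs})\le\frac12H^{-A}$ for $s=\sy_i^{\pm1}$.
\item Choose $B\ge2$ so that $\sP(q,K_{gs})\ge H^{1-B}$ for these $s$. This fixes $A'$.
\item Choose $l_{\sx_1},l_{\sx_2},l_\tau$ so that $\sP(q,K_{gs})\le\frac12H^{-A'}$ for $s=\sx_i^{\pm1}$ and $s=\tau^{-1}$.
\end{itemize}
It follows that $\sP(q,K_{g\tau})\ge\frac12$.

Let $\varpi_g=\sP(go,\cdot)$, and for $q\in K_g$ put $\sQ(q,\cdot)=\sP(q,\cdot)-H^{-1}\varpi_g$. This is a non-negative kernel of total mass $1-1/H$. For a word $w=s_1\cdots s_i$, define
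$$m(w)=H^{-1}\int\varpi_{\id}(dq_1)\,\sQ(q_1,dq_2)\cdots\sQ(q_{i-1},dq_i),$$
where $q_l$ ranges over $K_{s_1\cdots s_l}$. Then $m$ is a probability measure, and it satisfies \textbf{(Up)} and \textbf{(Low)} by the choices above. Let $p$ be its image in $G$.

We claim that $f\mapsto\bigl(f(go)\bigr)_{g\in G}$ is a bijection from the positive $\sP$-harmonic functions onto the positive $p$-harmonic functions. For $h$ on $G$, let $\tilde h$ be the function equal to $h(g)$ on $K_g$.

Suppose that $\sP f=f>0$, and let $h(g)=f(go)=\varpi_g(f)$. Then $f=H^{-1}\tilde h+\sQ f$ and $\tilde h\ge H^{-1}f$. So $\sQ f\le(1-H^{-2})f$, and therefore
\begin{equation}\label{eq:series}
f=H^{-1}\sum_{i\ge0}\sQ^i\tilde h .
\end{equation}
Integrating against $\varpi_g$ shows that $h$ is $p$-harmonic. Conversely, let $h>0$ be $p$-harmonic, and define $f$ by \eqref{eq:series}. Then $\varpi_g(f)=h(g)$, so $f=H^{-1}\tilde h+\sQ f=\sP f$. In particular $f(go)=h(g)$ and $f\le H\tilde h$. This proves the claim.

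A positive solution on $M$, divided by $\varphi$, is $\sP$-harmonic. Conversely, if $f>0$ is $\sP$-harmonic, solve the Dirichlet problem in each $U_g$ with boundary values $\varphi f$. The solution equals $\varphi f$ on $K_g$. Two such solutions agree on a common chain, because they agree at both of its ends. So they define a positive solution on $M$.

Normalize $\varphi(o)=1$. Composing with the Poisson transform, we obtain a continuous affine bijection from the compact set $\Conf$ onto $\cP(p)$. Hence \textbf{(Cpt)} holds and the bijection is a homeomorphism. The theorem follows from Theorems \ref{thm:face} and \ref{thm:los}.\hfill$\square$

\appendix
\section{Additional proofs}
\paragraph{Proof of Lemma \ref{lem:NS}.}
The Green's function of $\bar p_t$ is $\fg_t(\xi,n)=e^{t\xi+\kappa(t)n}\fg(\xi,n)$, and it is largest at $0$. Since $|\kappa(t)+v(0)t|\le Ct^2$, we get
$$\fg(\xi,n)\le\fg(0)\exp\bigl(-t\tilde\xi+Ct^2|n|\bigr)\qquad\text{for }|t|\le t_0 .$$
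Optimizing in $t$ gives (1).

Let $\mathbf m_t$ be the mean of $\bar p_t$, and let $\phi_t$ be the centered Gaussian density with the same covariance. The measures $\bar p_t$ form a compact family of irreducible aperiodic laws with a uniform exponential moment. So the local limit theorem holds uniformly in $t$ and $\zeta$:
$$i\,\bar p_t^{*i}(\zeta)=\phi_t\bigl((\zeta-i\mathbf m_t)/\sqrt i\bigr)+o(1).$$
Applying the bound $O(1/i)$ to small exponential tilts of $\bar p_t$ gives also
$$\bar p_t^{*i}(\zeta)\le Ci^{-1}\exp\bigl(-c\min\{|\zeta-i\mathbf m_t|^2/i,\ |\zeta-i\mathbf m_t|\}\bigr).$$
Now let $t=t(\zeta)$, so that $\zeta=i_0\mathbf m_t$ with $i_0$ comparable to $n$. In the series for $\fg_t(\zeta-\zeta')$, use the first estimate for $|i-i_0|\le Q\sqrt{i_0}$ and the second for the other terms. Letting $n\to\infty$ and then $Q\to\infty$, we obtain
$$\sqrt{i_0}\,\fg_t(\zeta-\zeta')=\int_\R\phi_t(s\mathbf m_t)\,ds+o(1).$$
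The integral is positive, continuous in $t$ and independent of $\zeta'$. This gives (2).\hfill$\square$

\paragraph{Proof of Lemma \ref{lem:neck}.}
Let $w_0>0$ be the least distance between distinct lifts of $\gamma$ to $\D$. By the gradient estimate of Cheng and Yau \cite{CY}, a positive solution in $U_g$ satisfies $|\nabla\log f|\le C\delta$ at distance at least $w_0/6$ from $\partial U_g$. As $K$ is connected and does not depend on the $l_s$, this proves (1).

For the upper bound in (2), write $\sP_0(q,K_{gs})$ as the expectation of $e^{-\delta(\delta-1)\mathbf t}$ on the event that Brownian motion with generator $\Delta$ leaves $U_g$ through $K_{gs}$, where $\mathbf t$ is the exit time. On this event the lift of the motion to $\D$ reaches distance $l_sw_0$ from its starting point. Let $\varrho$ be the distance to that point and let $b=(\delta-1)/2$. Then
$$\Delta\cosh(b\varrho)\le(2b^2+b)\cosh(b\varrho)\le\delta(\delta-1)\cosh(b\varrho).$$
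Optional stopping bounds the expectation by $1/\cosh(bl_sw_0)$.

For the lower bound, consider the half-collar of width $w_1=w_0/3$ in $U_g$ along the boundary curve that lies in $K_{gs}$. Let $\varrho\in[0,w_1]$ be $w_1$ minus the distance to this curve. Since $|\Delta\varrho|\le1$, the function $(e^{\delta\varrho}-1)/(e^{\delta w_1}-1)$ is a subsolution. By the maximum principle, the solution of the Dirichlet problem with boundary values $1_{K_{gs}}$ is at least $1/(e^{\delta w_1/2}+1)$ where $\varrho=w_1/2$. Join such a point to $q$ by a curve of length at most $Cl_s$ that stays at distance at least $w_0/6$ from $\partial U_g$, and use the gradient estimate.\hfill$\square$

\end{document}
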